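# The shock of the open ASEP with arbitrary boundary rates: optimal total variation estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid and Yang proved two estimates for the stationary open ASEP on the coexistence line, under Liggett's condition on the rates. Given the shock location, the sites at distance at least $m$ from it are exponentially close to a product measure, and the shock location is at distance $\Theta(1/N)$ from uniform. We remove Liggett's condition and sharpen both estimates. We find the exact order in $m$ of the first error, which changes at a critical asymmetry. We determine the law of the shock location up to an exponentially small error, and show that its distance from uniform is asymptotic to $K/N$ with $K>0$. The whole configuration seen from the shock converges in total variation to a law that depends only on the asymmetry and the two densities. The conditional approximation holds in an explicit region around the coexistence line and fails beyond the boundary of that region.

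## 1. Introduction

### Setting

In the open ASEP on $\{1,\dots,N\}$, particles jump right at rate $1$ and left at rate $q\in[0,1)$, subject to exclusion. At site $1$ they enter at rate $\alpha>0$ and leave at rate $\gamma\ge0$. At site $N$ they leave at rate $\beta>0$ and enter at rate $\delta\ge0$. All such rates can be written uniquely as
$$
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad \beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta,
$$
with $a,b\ge0$ and $c,d\in(-1,0]$. The *shock region* is $ab>1$, the *coexistence line* is $a=b>1$, and *Liggett's condition* is $c=d=-q$. The stationary measure $\mu_N$ has full support on $\{0,1\}^N$.

For a binary word $w$, put $s_j(w)=\sum_{i\le j}(2w_i-1)$ and $s(w)=s_{|w|}(w)$. The *shock location* $M$ of $\tau\in\{0,1\}^N$ is the first $j\in\{0,\dots,N\}$ at which $s_j(\tau)$ is minimal.

Let $Q$ be the product measure on $\{0,1\}^{\mathbb Z}$ with density $1/(1+a)$ at sites $i\le0$ and $b/(1+b)$ at sites $i\ge1$. For $k,n\ge0$, define a law $\Pi_{k,n}$ on $\{0,1\}^{\mathbb Z}$ as follows. Sample $\tau$ from $\mu_{k+n}(\,\cdot\mid M=k)$, set $\eta_i=\tau_{k+i}$ for $-k<i\le n$, and fill the other sites independently according to $Q$.

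Write $\mathrm{TV}$ for total variation distance, and $\mathrm{TV}_m$ for the distance between the marginals on $\{|i|\ge m\}$. Set
$$
\Delta(m)=\sup_{k,n\ge0}\mathrm{TV}_m(\Pi_{k,n},Q),\qquad m\ge1 .
$$

### Previous results

The best previous result is due to Schmid and Yang [SY2, Theorem 1.1]. If $a=b>1$ and Liggett's condition holds, then
$$
\Delta(m)\le Ce^{-m/C},\qquad \frac1{CN}\le \mathrm{TV}\big(\mu_N(M\in\cdot),\mathrm{Unif}\{0,\dots,N\}\big)\le \frac CN \tag{1}
$$
for $N\ge2$ and an unspecified constant $C$. In [SY1] they treat the rest of the shock region under the same condition. Both papers need the condition because they use Bryc's two-layer representation [B]. Their third paper [SY3] allows general rates, in the fan region $ab<1$.

Earlier, Bryc, Najnudel and Wang [BNW] studied $M$ for the open TASEP and proved that $M/N$ is asymptotically uniform. Wang, Wesołowski and Yang [WWY] found the macroscopic profile on the coexistence line for general rates with $abcd\,q^j\ne1$ for all $j\ge0$. Local equilibrium was studied in [SY0]. On the special surfaces $abq^j=1$, the measure $\mu_N$ is a mixture of Bernoulli shock measures [MS, S], which Nestoridi and Schmid [NS] used to obtain product approximations.

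### New results

Let $\Lambda(y)=2+y+1/y$, and abbreviate $\Lambda_a=\Lambda(a)$, $\Lambda_b=\Lambda(b)$. For $a,b>1$ put
$$
\lambda=\frac{2\sqrt{\Lambda(a\vee b)}}{\Lambda(a\wedge b)},\qquad
\nu=\max\Big\{\frac{\Lambda(qa\vee1)}{\Lambda_a},\frac{\Lambda(qb\vee1)}{\Lambda_b}\Big\}<1,\qquad
\varepsilon_m=\frac{\lambda^m}{(m+1)^{3/2}}+\nu^m .
$$
On the coexistence line, $\lambda=2\sqrt b/(1+b)<1$. Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $(q,a,b,c,d)$. **In all three theorems, $q\in[0,1)$ and $c,d\in(-1,0]$ are arbitrary.**

**Theorem 1.** Let $a,b>1$.

1. If $\lambda<1$, there is a probability measure $\Pi$ on $\{0,1\}^{\mathbb Z}$, depending only on $(q,a,b)$, such that $\mathrm{TV}(\Pi_{k,n},\Pi)\lesssim\varepsilon_{k\wedge n}$.
2. If $\lambda<1$, then $\Delta(m)\asymp\varepsilon_m$.
3. If $\lambda>1$, then $\Delta(m)=1$ for every $m$.

On the coexistence line, let $q_c\in(1/b,1)$ solve $\Lambda(q_cb)=2\sqrt{\Lambda_b}$. Part 2 then reads
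$$
\Delta(m)\asymp m^{-3/2}\Big(\frac{2\sqrt b}{1+b}\Big)^m\ \text{ if } q<q_c,\qquad
\Delta(m)\asymp\Big(\frac{(1+qb)^2}{q(1+b)^2}\Big)^m\ \text{ if } q\ge q_c .
$$
Derrida, Lebowitz and Speer [DLS] found a transition of the same kind for the density profile seen from a second-class particle on $\mathbb Z$.

**Theorem 2.** Let $a=b>1$. There are real sequences $\sigma_j^\pm=O(\varepsilon_j)$ with the following property. Put $\theta=\sum_{j\ge0}(\sigma_j^-+\sigma_j^+)$. As $N\to\infty$, uniformly in $0\le k\le N$,
$$
\mu_N(M=k)=\frac{1+\sigma_k^-+\sigma_{N-k}^++O(\varepsilon_{\lceil N/2\rceil})}{N+1+\theta}. \tag{2}
$$
Moreover, $K=\frac12\big(|\theta|+\sum_j|\sigma_j^-|+\sum_j|\sigma_j^+|\big)$ is strictly positive, and
$$
\mathrm{TV}\big(\mu_N(M\in\cdot),\mathrm{Unif}\{0,\dots,N\}\big)=\frac KN+O\Big(\frac{\log N}{N^2}\Big). \tag{3}
$$

**Theorem 3.**

1. Fix $q,c,d$. Let $a=a_N$ and $b=b_N$ converge to the same limit in $(1,\infty)$, with $N\log(\Lambda_a/\Lambda_b)\to t\in\mathbb R$. Then the law of $M$ is within $O(1/N)$ in total variation of the law on $\{0,\dots,N\}$ proportional to $(\Lambda_a/\Lambda_b)^k$. In particular, $M/N$ converges in law to the density proportional to $e^{tx}$ on $[0,1]$.
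2. Let $ab>1$ and $b>a$. The marginal of $\mu_N$ on $\{m,\dots,N\}$ is within $Ce^{-m/C}$ in total variation of the product measure of density $b/(1+b)$, with $C$ independent of $m$ and $N$. The mirror statement holds for $a>b$.

Theorems 1 and 2 give (1) for all boundary rates, with the lower bound holding for large $N$. They are stronger than (1) even under Liggett's condition. Theorem 3(2) removes that condition from [SY1, Theorem 1.6]. We do not treat the borderline case $\lambda=1$, and we have no closed form for $K$.

### Method

We use a $q$-difference realization of the matrix ansatz of Derrida, Evans, Hakim and Pasquier [DEHP]. It is related to the representations in [MS, ED] and to the operators in [B]. In this realization, adding a site multiplies the stationary weight by a Bernoulli weight, up to a correction in which $b$ is replaced by $qb$. For long words the correction has the sign of $ab-1$. This gives upper and lower bounds by Bernoulli shock weights throughout the shock region, which take the place of the exact mixtures of [MS, S]. The proofs are self-contained.

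## 2. Stationary weights

Write $(x)_\infty=\prod_{j\ge0}(1-xq^j)$, with $0^0=1$. On smooth functions $h$ of $b\in[0,\infty)$, define
$$
T_ah(b)=(1-ab)h(qb),\qquad X_ah=bh+d\,T_ah,\qquad Y_ah=\frac{h-T_ah}{b}.
$$
The function $Y_ah$ is smooth because $h-T_ah$ vanishes at $0$. Define weights on words by
$$
\varphi_{a,b}(\emptyset)=\frac{(abcd)_\infty}{(ad)_\infty(bc)_\infty},\qquad
\varphi_{a,\cdot}(w1)=(1+X_a)\varphi_{a,\cdot}(w),\qquad
\varphi_{a,\cdot}(w0)=(1+Y_a)\varphi_{a,\cdot}(w).
$$
They are jointly smooth in $(a,b,c,d)$. We write $\varphi=\varphi_{a,b}$, or $\varphi^{c,d}_{a,b}$ when $c$ and $d$ vary. Let $w^*$ be the word obtained by reversing $w$ and exchanging $0$ and $1$.

**Lemma 4.** For all words $u,w$, the following identities hold, with $b>0$ in (4) and $a>0$ in (5):
$$
\begin{aligned}
\varphi(w1)&=(1+b)\varphi(w)+(ab-1)|d|\,\varphi_{a,qb}(w),\\
\varphi(w0)&=(1+b^{-1})\varphi(w)+(ab-1)b^{-1}\varphi_{a,qb}(w);
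\end{aligned}\tag{4}
$$
$$
\begin{aligned}
\varphi(0w)&=(1+a)\varphi(w)+(ab-1)|c|\,\varphi_{qa,b}(w),\\
\varphi(1w)&=(1+a^{-1})\varphi(w)+(ab-1)a^{-1}\varphi_{qa,b}(w);
\end{aligned}\tag{5}
$$
$$
(a-c)\varphi^{c,d}_{a,b}(w)=a(1-cd)\varphi^{qc,d}_{a,b}(w)+c(ab-1)\varphi^{c,d}_{qa,b}(w); \tag{6}
$$
$$
\varphi^{c,d}_{a,b}(w)=\varphi^{d,c}_{b,a}(w^*); \tag{7}
$$
$$
\alpha\varphi(0w)-\gamma\varphi(1w)=(1-q)\varphi(w)=\beta\varphi(w1)-\delta\varphi(w0); \tag{8}
$$
$$
\varphi(u10w)-q\varphi(u01w)=(1-q)\big[\varphi(u0w)+\varphi(u1w)\big]. \tag{9}
$$

*Proof.* Identity (4) restates the definition. Put $\Omega=(qabcd)_\infty/((ad)_\infty(bc)_\infty)$. Then
$$
\varphi(\emptyset)=(1-abcd)\Omega,\quad \varphi_{qa,b}(\emptyset)=(1-ad)\Omega,\quad \varphi_{a,qb}(\emptyset)=\varphi^{qc,d}_{a,b}(\emptyset)=(1-bc)\Omega .
$$
Hence
$$
X_a\varphi(\emptyset)=(b+d-abd-bcd)\Omega,\qquad Y_a\varphi(\emptyset)=(a+c-abc-acd)\Omega .
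$$
Substitution gives (5), (6) and the first equality of (8) for $w=\emptyset$.

The coefficients in these identities do not depend on $b$, apart from the factor $ab-1$. Since $T_a[(ab-1)h]=(ab-1)T_{qa}h$, we have
$$
X_a[(ab-1)h]=(ab-1)X_{qa}h,\qquad Y_a[(ab-1)h]=(ab-1)Y_{qa}h. \tag{10}
$$
The operators do not involve $c$. Applying $1+X_a$ or $1+Y_a$ therefore carries these identities from $w$ to $w1$ or $w0$, so they hold for all $w$.

Since (5) is the mirror image of (4), identity (7) follows by induction on $|w|$, using continuity at $a=0$ and $b=0$. The second equality of (8) follows from $X_a+bdY_a=b+d$.

Finally, drop the index $a$. From $T(bh)=qb\,Th$ we get
$$
YX=1-qT+db^{-1}(T-T^2),\qquad qXY=q-qT+db^{-1}(T-T^2).
$$
Thus $YX-qXY=1-q$, which is (9) for $w=\emptyset$. Appending the letters of $w$ gives (9) in general. ∎

**Lemma 5.** On $\{0,1\}^N$ we have $\varphi=Z_N\mu_N$ for a real number $Z_N$. If $abcd\,q^N<1$, then $Z_N>0$.

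*Proof.* The first claim is the telescoping argument of [DEHP]. Fix $\tau$, let $\tau^{(i)}$ be $\tau$ with its $i$th letter deleted, and put $J_i=(1-q)(2\tau_i-1)\varphi(\tau^{(i)})$. By (8) and (9), the net flow of $\varphi$-mass into $\tau$ is $J_1$ from the left boundary, $J_{i+1}-J_i$ from the bond $(i,i+1)$, and $-J_N$ from the right boundary. These sum to zero. By irreducibility, $\varphi$ is a multiple of $\mu_N$.

For the sign, put $x_*=\varphi(0^{N+1})$ and $x_i=\varphi(0^i10^{N-i})$. Then
$$
(\alpha\beta-\gamma\delta q^N)x_*=\beta(\alpha x_*-\gamma x_0)+\beta\gamma\sum_{i=0}^{N-1}q^i(x_i-qx_{i+1})+\gamma q^N(\beta x_N-\delta x_*).
$$
By (8) and (9), each bracket on the right is $Z_N$ times a positive continuous function of the parameters. Since $\gamma\delta=abcd\,\alpha\beta$, we obtain
$$
(1-abcd\,q^N)Z_{N+1}=\kappa_NZ_N
$$
with $\kappa_N$ positive and continuous. Therefore
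$$
Z_N=\kappa_0\cdots\kappa_{N-1}\,\frac{(abcd\,q^N)_\infty}{(ad)_\infty(bc)_\infty}
$$
whenever no $abcd\,q^j$ equals $1$. By continuity this formula holds for all parameters, and the second claim follows. ∎

Fix $N_0$ with $abcd\,q^{N_0}<1$. By Lemma 5,
$$
\varphi_{x,y}(w)>0\qquad\text{whenever } |w|\ge N_0,\ 0\le x\le a,\ 0\le y\le b. \tag{11}
$$

## 3. Comparison with product weights

For $y>0$, let $B_y$ be the product measure of density $y/(1+y)$. Define a multiplicative weight on words by $W_y(1)=1+y$ and $W_y(0)=1+1/y$. Then
$$
W_y(w)=\Lambda(y)^{|w|}B_y(w)=\Lambda(y)^{|w|/2}\,y^{s(w)/2}. \tag{12}
$$
For a finite set $S\subset(0,\infty)$ and a word of length $n$, put
$$
U_S(w)=\sum_{\zeta_1\le\dots\le\zeta_n,\ \zeta_i\in S}\ \prod_{i=1}^nW_{\zeta_i}(w_i).
$$
Directly from the definition,
$$
U_S(uv)\le U_S(u)U_S(v),\qquad U_S(w)=U_{1/S}(w^*). \tag{13}
$$

Suppose $ab>1$, and let $r\ge1$ be the least integer with $abq^r\le1$. Put $y_j=bq^j$ for $0\le j<r$ and $y_r=1/a$, so that $y_0>\dots>y_r$. Let $S_j=\{y_j,\dots,y_r\}$.

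**Lemma 6.** If $ab>1$, then
$$
\varphi(uv)\gtrsim W_{1/a}(u)W_b(v)\qquad\text{for } |uv|\ge N_0, \tag{14}
$$
$$
|\varphi_{a,bq^j}(w)|\lesssim U_{S_j}(w)\qquad\text{for all } w \text{ and } 0\le j\le r. \tag{15}
$$
For fixed $q$, the integer $N_0$ and the constants can be chosen uniformly on compact sets of parameters with $ab>1$.

*Proof.* Write $uv=u'wv'$, where $|w|=N_0$, $u'$ is a prefix of $u$, and $v'$ is a suffix of $v$. By (11), the last terms in (4) and (5) are nonnegative on words of length at least $N_0$. Hence
$$
\varphi(u'wv')\ge W_{1/a}(u')\,\varphi(w)\,W_b(v').
$$
There are finitely many choices of $w$, each of positive weight. This proves (14).

We prove (15) by downward induction on $j$. Let $y=bq^r$, so that $ay\le1$. By Lemma 5, $\varphi_{a,y}$ and $\varphi_{qa,y}$ are positive on all words. The last terms in (5) are now nonpositive, so
$$
0<\varphi_{a,y}(w)\le\varphi_{a,y}(\emptyset)W_{1/a}(w).
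$$
This is the case $j=r$.

Now let $y=y_j$ with $j<r$. Iterating (4), and using $|d|\le W_y(1)$ and $1/y\le W_y(0)$, gives
$$
|\varphi_{a,y}(w)|\le|\varphi_{a,y}(\emptyset)|W_y(w)+ab\sum_{w=uv}|\varphi_{a,qy}(u)|W_y(v)\lesssim\sum_{w=uv}U_{S_{j+1}}(u)W_y(v)=U_{S_j}(w).
$$
Uniformity holds because $\varphi$ is continuous and $r$ is bounded on compact sets. ∎

## 4. Sums over nonnegative paths

Let $\mathcal R_n$ be the set of words of length $n$ with all $s_j\ge0$, and let $\mathcal D_n\subset\mathcal R_n$ consist of those with $s_n=0$. Let $\mathcal L_k$ be the set of words of length $k$ with $s_j>s_k$ for all $0\le j<k$. In $\{0,1\}^{k+n}$, the event $\{M=k\}$ is the set of concatenations $\mathcal L_k\mathcal R_n$. For $k\ge1$ we have $\mathcal L_k^*=1\mathcal R_{k-1}\subset\mathcal R_k$.

The gambler's ruin formula gives, for $y>1$,
$$
B_y(\mathcal R_n)\ge1-\frac1y,\qquad B_{1/y}(\mathcal L_k)\ge\frac{y-1}{y+1}. \tag{16}
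$$
For even $n$, the Catalan numbers satisfy $|\mathcal D_n|\asymp2^n(n+1)^{-3/2}$.

**Lemma 7.** Let $S=\{z_1<\dots<z_p\}$ with $z_1<1$. Put $A=2\sqrt{\Lambda(z_1)}$ and $A'=2\sqrt{\Lambda(z_1)\vee\Lambda(z_p)}$. With constants depending only on $S$,
$$
\sum_{w\in\mathcal R_n}U_S(w)\lesssim(n+1)^{-3/2}A^n+\Lambda(z_p\vee1)^n, \tag{17}
$$
$$
\sum_{w\in\mathcal R_n,\ s(w)\le1}U_S(w)\lesssim(n+1)^{-3/2}(A')^n. \tag{18}
$$
There are also cruder bounds with explicit constants. The sum in (18) is at most $(n+1)^p(z_p\vee1)^{1/2}(A')^n$, and for $\xi\ge1$,
$$
\sum_{w\in\mathcal R_n}\xi^{s(w)/2}U_S(w)\le(n+1)^p\max_{z\in S}\big(\Lambda(z)\Lambda(\xi z\vee1)\big)^{n/2}. \tag{19}
$$

*Proof.* The number of nonnegative $\pm1$ paths of length $t$ from $h$ to $h'$ is
$$
\frac2\pi\int_0^\pi(2\cos x)^t\sin((h+1)x)\sin((h'+1)x)\,dx\lesssim(h+1)(h'+1)\,2^t(t+1)^{-3/2}, \tag{20}
$$
where we used $|\sin jx|\le j|\sin x|$.

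A term of $U_S(w)$ cuts $w$ into $p$ possibly empty blocks, weighted by $W_{z_1},\dots,W_{z_p}$. Let the blocks have lengths $t_i$ and end at heights $h_i\ge0$. By (12), the first $l$ blocks have weight
$$
\prod_{i\le l}\Lambda(z_i)^{t_i/2}\ \cdot\ z_l^{h_l/2}\prod_{i<l}(z_i/z_{i+1})^{h_i/2}.
$$
Apply (20) to each of these blocks. The sum over $h_1,\dots,h_l$ converges if $z_l<1$, or if $h_l$ is restricted to $\{0,1\}$. Also
$$
\sum_{t_1+\dots+t_l=t}\ \prod_i(t_i+1)^{-3/2}\lesssim(t+1)^{-3/2}.
$$
Taking $l=p$ and using the convexity of $\Lambda$ proves (18).

For (17), let $l$ be the last index with $z_l<1$. If the first $l$ blocks have total length $t$, they contribute $\lesssim(t+1)^{-3/2}A^t$. On the other blocks, drop the nonnegativity constraint. Block $i$ then contributes $\Lambda(z_i)^{t_i}$. Since $\Lambda$ is strictly increasing on $[1,\infty)$, summing over their lengths gives $\lesssim\Lambda(z_p\vee1)^{n-t}$. The sum over $t$ is $\lesssim\Lambda(z_p\vee1)^n$ if $A\le\Lambda(z_p\vee1)$, and $\lesssim(n+1)^{-3/2}A^n$ otherwise.

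For the cruder bounds, note that there are at most $(n+1)^p$ sequences $\zeta$. For $w\in\mathcal R_n$ and any positive nondecreasing sequence $(g_i)$,
$$
\prod_i g_i^{s_i-s_{i-1}}=g_n^{s_n}\prod_{i<n}(g_i/g_{i+1})^{s_i}\le g_n^{s_n}.
$$
Taking $g_i=\zeta_i$ gives the stated bound for the sum in (18). Taking $g_i=\xi\zeta_i\wedge1$ gives
$$
\xi^{s(w)/2}\prod_iW_{\zeta_i}(w_i)\le\prod_i\Lambda(\zeta_i)^{1/2}(\xi\zeta_i\vee1)^{(s_i-s_{i-1})/2}.
$$
Summing the right side over all words proves (19). ∎

## 5. Convergence as seen from the shock

In this section $a,b>1$ and $\lambda<1$. Define
$$
f_{k,n}=\Lambda_a^{-k}\Lambda_b^{-n}\sum_{\tau\in\mathcal L_k\mathcal R_n}\varphi(\tau),\qquad F_{k,n}=f_{k,n}\Pi_{k,n}.
$$
By (12), (14) and (16),
$$
f_{k,n}\gtrsim1\qquad\text{for } k+n\ge N_0. \tag{21}
$$
For smaller $k+n$, the number $f_{k,n}$ may be zero or negative. Let $\|\cdot\|$ be the total variation norm on signed measures.

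**Proposition 8.** For all $k,n\ge0$,
$$
\|F_{k,n+1}-F_{k,n}\|\lesssim\varepsilon_n,\qquad\|F_{k+1,n}-F_{k,n}\|\lesssim\varepsilon_k .
$$

*Proof.* The set $1/S_0$ has minimum $1/b$ and maximum $a$. By (13), (17) and $\lambda<1$,
$$
\sum_{u\in\mathcal R_k^*}U_{S_0}(u)\lesssim(2\sqrt{\Lambda_b})^k+\Lambda_a^k\lesssim\Lambda_a^k. \tag{22}
$$
We have $\mathcal L_k\subset\mathcal R_k^*$, $U_{S_1}\le U_{S_0}$ and $y_1\vee1=qb\vee1$. So (13), (15), (22) and Lemma 7 give
$$
\sum_{\tau\in\mathcal L_k\mathcal R_n}|\varphi_{a,qb}(\tau)|\lesssim\Lambda_a^k\Lambda_b^n\varepsilon_n,\qquad
\sum_{\tau\in\mathcal L_k\mathcal D_n}|\varphi(\tau)|\lesssim\Lambda_a^k\Lambda_b^n\varepsilon_n. \tag{23}
$$

Each of $F_{k,n+1}$ and $F_{k,n}$ is the product of a measure on the sites $-k<i\le n+1$ with $Q$ on the other sites. Consider a word $\tau e$ on these sites, where $e\in\{0,1\}$. Up to the common factor $\Lambda_a^{-k}\Lambda_b^{-n-1}$, its two masses are
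$$
\varphi(\tau e)\,\mathbf 1\{\tau e\in\mathcal L_k\mathcal R_{n+1}\}\qquad\text{and}\qquad\varphi(\tau)W_b(e)\,\mathbf 1\{\tau\in\mathcal L_k\mathcal R_n\}.
$$
If both indicators equal $1$, the difference is $O(|\varphi_{a,qb}(\tau)|)$ by (4). The indicators differ only when $\tau\in\mathcal L_k\mathcal D_n$ and $e=0$, and then the difference is $O(|\varphi(\tau)|)$. Thus (23) proves the first estimate.

For the second, apply the symmetry (7), which preserves $\lambda$ and $\nu$. It turns $\mathcal L_k\mathcal R_n$ into $\mathcal R_n^*\mathcal L_k^*$. The first factor is covered by (22), and the second is contained in $\mathcal R_k$. Appending a letter to a word of $\mathcal L_k^*$ can fail to give a word of $\mathcal L_{k+1}^*$ only if that word ends at height at most $1$. This case is covered by (18), so the same proof applies. It also gives
$$
\sum_{\tau\in\mathcal L_k\mathcal R_n}|\varphi_{qa,b}(\tau)|\lesssim\Lambda_a^k\Lambda_b^n\varepsilon_k. \tag{24}
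$$
∎

Since $\sum_{j\ge m}\varepsilon_j\lesssim\varepsilon_m$, the norm limits $F_{k,\infty}$, $F_{\infty,n}$ and $F=F_{\infty,\infty}$ exist. Denote their masses by $f_{k,\infty}$, $f_{\infty,n}$ and $f$. For $k\le k'\le\infty$ and $n\le n'\le\infty$,
$$
\|F_{k',n}-F_{k,n}\|\lesssim\varepsilon_k,\qquad\|F_{k,n'}-F_{k,n}\|\lesssim\varepsilon_n. \tag{25}
$$

**Lemma 9.** Fix $q$ and a compact set of parameters $(a,b,c,d)$ with $a,b>1$ and $\lambda<1$. There are $C<\infty$ and $\varrho<1$ such that, on this set, $f\ge1/C$ and $\|F_{k,n}-F\|\le C\varrho^{k\wedge n}$.

*Proof.* The bound (21) is uniform by Lemma 6. Repeat the proof of Proposition 8 with the cruder bounds of Lemma 7, taking $\xi=1$. This only introduces polynomial factors, so there are uniform $C$, $p$ and $\varrho_0<1$ with
$$
\|F_{k,n+1}-F_{k,n}\|\le C(k+1)^p\varrho_0^n,\qquad\|F_{k+1,n}-F_{k,n}\|\le C(n+1)^p\varrho_0^k .
$$
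Let $j=k\wedge n$. Sum these estimates along the segment from $(j,j)$ to $(k,n)$, and along the diagonal staircase from $(j,j)$ to infinity. This gives $\|F_{k,n}-F\|\le C'(j+1)^p\varrho_0^j$. Now take any $\varrho\in(\varrho_0,1)$. ∎

**Proof of Theorem 1(1).** Put $\Pi=F/f$. The estimate follows from (21) and (25). The finitely many cases $k+n<N_0$ are absorbed in the constant.

It remains to show that $\Pi$ does not depend on $c,d$. By (24), the last term of (6) contributes $O(\varepsilon_k)$ in norm to $(a-c)F_{k,n}$. Letting $k,n\to\infty$ gives
$$
(a-c)F^{c,d}=a(1-cd)F^{qc,d}.
$$
Hence $\Pi^{c,d}=\Pi^{q^jc,d}$ for all $j$. By Lemma 9, $F^{c,d}$ is norm-continuous in $(c,d)$, so $\Pi^{c,d}=\Pi^{0,d}$. The mirror image of (6), together with (23), gives $\Pi^{0,d}=\Pi^{0,0}$ in the same way. ∎

**Proof of the upper bound in Theorem 1(2).** Put $k'=k\wedge(m-1)$ and $n'=n\wedge(m-1)$. By (25),
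$$
|f_{k,n}-f_{k',n'}|\le\|F_{k,n}-F_{k',n'}\|\lesssim\varepsilon_m .
$$
On $\{|i|\ge m\}$, the marginal of $F_{k',n'}$ is exactly $f_{k',n'}$ times that of $Q$. By (21), $\mathrm{TV}_m(\Pi_{k,n},Q)\lesssim\varepsilon_m$ when $k+n\ge N_0$. When $k+n<N_0$, this distance is zero for $m\ge N_0$, and the remaining cases are absorbed in the constant. ∎

## 6. Optimality

**Proof of the lower bound in Theorem 1(2).** By part 1, $\Delta(m)\ge\mathrm{TV}_m(\Pi,Q)$, and we may compute $\Pi$ with $c=d=0$ and $N_0=0$. The distance $\mathrm{TV}_m(\Pi,Q)$ is nonincreasing in $m$. So each estimate below need only be proved for one parity of $m$.

For a word $x$, let $E(x)$ be the event that $\eta_{m+1}\eta_{m+2}\cdots$ consists of $x$ followed by an infinite word with all $s_j\ge0$. Then $Q(E(x))=(1-1/b)B_b(x)$. Norm convergence of $F_{k,n}$ and continuity of $F$ along decreasing events give
$$
F(E(x))=\lim_{k,\ell\to\infty}\Lambda_a^{-k}\Lambda_b^{-m-|x|-\ell}\sum_{u\in\mathcal L_k}\ \sum_{v:\,vx\in\mathcal R_{m+|x|}}\ \sum_{w\in\mathcal R_\ell}\varphi(uvxw). \tag{26}
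$$

*First estimate.* Let $m$ be even, and define
$$
\mathcal T(P)=\Lambda_b\big[P(E(10))-qP(E(01))\big]-(1-q)\big[P(E(0))+P(E(1))\big].
$$
Since $\Lambda_bB_b(10)=\Lambda_bB_b(01)=1$, we have $\mathcal T(Q)=0$.

Expand $\mathcal T(F)$ by (26). If $v\in\mathcal R_m\setminus\mathcal D_m$, all four words $x$ are allowed, and their terms cancel by (9). If $v\in\mathcal D_m$, only $x=10$ and $x=1$ are allowed. By (9), they leave
$$
\varphi(uv10w)-(1-q)\varphi(uv1w)\ge(1-q)\varphi(uv0w)\gtrsim W_{1/a}(u)\,\Lambda(a\vee b)^{m/2}\,W_b(w).
$$
The last step uses (12) and (14), cutting either just before or just after $v$. Sum over $u,v,w$ using (16) and the size of $\mathcal D_m$. This yields
$$
\mathrm{TV}_m(\Pi,Q)\gtrsim\mathcal T(\Pi)\gtrsim(m+1)^{-3/2}\Big(\frac{2\sqrt{\Lambda(a\vee b)}}{\Lambda_b}\Big)^m. \tag{27}
$$

*Second estimate.* We claim that
$$
\mathrm{TV}_m(\Pi,Q)\gtrsim\big(\Lambda(qb\vee1)/\Lambda_b\big)^m. \tag{28}
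$$
If $qb\le1$, this follows from (27), because $\Lambda(a\vee b)>4$. So let $qb>1$ and let $m$ be odd.

As $d=0$, the operator $X_a$ is multiplication by $b$, and $X_aY_a-Y_aX_a=-(1-q)T_a$. With (10), this gives, for any words $\tau,w$,
$$
\varphi(\tau01w)-\varphi(\tau10w)=(1-q)(ab-1)\,h_w(b),
$$
where $h_\emptyset(b)=\varphi_{a,qb}(\tau)$, $h_{w1}=(1+b)h_w$ and $h_{w0}=(1+Y_{qa})h_w$.

We have $\varphi(\emptyset)=1$ and $Y_ab^j=(1-q^j)b^{j-1}+aq^jb^j$. Hence every $h_w$ is a polynomial with nonnegative coefficients. Since $qab>1$,
$$
h_{w0}(b)=(1+b^{-1})h_w(b)+(qab-1)b^{-1}h_w(qb)\ge W_b(0)h_w(b).
$$
Thus $h_w(b)\ge\varphi_{a,qb}(\tau)W_b(w)$. Applying (14) with parameters $(a,qb)$ gives
$$
\varphi(uv01w)-\varphi(uv10w)\gtrsim W_{1/a}(u)W_{qb}(v)W_b(w).
$$
Because $m$ is odd, every $v\in\mathcal R_m$ allows both $x=01$ and $x=10$ in (26). By (16),
$$
\Pi(E(01))-\Pi(E(10))\gtrsim(\Lambda(qb)/\Lambda_b)^m .
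$$
The same difference vanishes under $Q$. This proves (28).

*The left side.* After the reflection (7), the admissible words have the form $u1v$, with $u^*$ and $v$ nonnegative. Both arguments apply with $1v$ in place of $v$, which changes only the constants. They give (27) and (28) with $a$ and $b$ exchanged. The four bounds together give $\Delta(m)\gtrsim\varepsilon_m$. ∎

**Proof of Theorem 1(3).** The condition $\lambda>1$ forces $a\ne b$. Suppose $a>b$, so that $A=2\sqrt{\Lambda_a}>\Lambda_b$. For large even $N$, (14) gives
$$
\sum_{\tau\in\mathcal R_N}\varphi(\tau)\gtrsim|\mathcal D_N|\,\Lambda_a^{N/2}\gtrsim N^{-3/2}A^N .
$$
For $j<r$ we have $\Lambda(y_j)\Lambda(y_j\vee1)<A^2$. For $j=r$ and $1\le\xi\le a$ we have $\Lambda(y_r)\Lambda(\xi y_r\vee1)=A^2$. So if $\xi>1$ is close enough to $1$, (15) and (19) give
$$
\mathbb E_{\mu_N}\big[\xi^{s_N/2}\mid M=0\big]\lesssim N^{r+5/2}.
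$$
For fixed $m$, the event $\sum_{i=m}^N(2\eta_i-1)\le\sqrt N$ therefore has $\Pi_{0,N}$-probability tending to $1$. Its $Q$-probability tends to $0$, because $b>1$. Hence $\Delta(m)=1$.

If $b>a$, condition on $M=N$ with $N$ odd, and use (7) together with $\mathcal L_N^*=1\mathcal R_{N-1}$. ∎

## 7. The shock location

**Proof of Theorem 2.** Write $\Lambda=\Lambda_a=\Lambda_b$. For $N\ge N_0$,
$$
\mu_N(M=k)=\frac{f_{k,N-k}}{\Lambda^{-N}Z_N},\qquad\Lambda^{-N}Z_N=\sum_{k=0}^Nf_{k,N-k}\gtrsim N. \tag{29}
$$
Define $\sigma_k^-=f_{k,\infty}/f-1$ and $\sigma_n^+=f_{\infty,n}/f-1$. By (25), $\sigma_j^\pm=O(\varepsilon_j)$.

If $n\ge k$, then $f_{k,n}/f=1+\sigma_k^-+O(\varepsilon_n)$ and $\sigma_n^+=O(\varepsilon_n)$. The case $k\ge n$ is symmetric. Hence
$$
f_{k,n}/f=1+\sigma_k^-+\sigma_n^++O(\varepsilon_{k\vee n}).
$$
The sum of this expression over $k+n=N$ is $N+1+\theta+O(\varepsilon_{\lceil N/2\rceil})$. With (29), this proves (2).

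By (2), twice the distance in (3) equals
$$
\frac1{N+1+\theta}\sum_{k=0}^N\Big|\sigma_k^-+\sigma_{N-k}^+-\frac\theta{N+1}\Big|+O(\varepsilon_{\lceil N/2\rceil}).
$$
Choose $L=O(\log N)$ with $\varepsilon_L\le1/N$. The ranges $k<L$, $k>N-L$ and $L\le k\le N-L$ contribute $\sum_j|\sigma_j^-|$, $\sum_j|\sigma_j^+|$ and $|\theta|$ to the sum, each with error $O(L/N)$. This proves (3).

It remains to show that $K>0$. Put
$$
g_{k,n}=\Lambda^{-k-n}\sum_{\tau\in\mathcal L_k\mathcal R_n}\varphi_{a,qb}(\tau),\qquad\chi=\frac{(ab-1)(b^{-1}+|d|)}{\Lambda}>0 .
$$
By (11) and (23), $0\le g_{k,n}\lesssim\varepsilon_n$ for $k+n\ge N_0$. For odd $n$, every one-letter extension of a word in $\mathcal R_n$ lies in $\mathcal R_{n+1}$. Summing (4) therefore gives
$$
f_{k,n+1}-f_{k,n}=\chi\,g_{k,n}\qquad(n\text{ odd}).
$$

Suppose that $K=0$. Then $f_{\infty,n}=f$ for all $n$, so $g_{k,n}\to0$ as $k\to\infty$ for each odd $n$. Relation (8) with parameters $(a,qb)$ gives
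$$
\varphi_{a,qb}(\tau1)\ge(1+qb)(1+d)\,\varphi_{a,qb}(\tau)\qquad\text{for }|\tau|\ge N_0 .
$$
So $g_{k,n}\lesssim g_{k,n+1}$ for large $k$, and $g_{k,n}\to0$ for even $n$ as well.

Now sum (4) over all words. By dominated convergence,
$$
\Lambda^{-N-1}Z_{N+1}-\Lambda^{-N}Z_N=\chi\sum_{n=0}^Ng_{N-n,n}\longrightarrow0 .
$$
Thus $\Lambda^{-N}Z_N=o(N)$, which contradicts (29). ∎

**Proof of Theorem 3(1).** As a function of $k$, the probability $\mu_N(M=k)$ is proportional to $(\Lambda_a/\Lambda_b)^kf_{k,N-k}/f$. For large $N$ the parameters lie in a compact set covered by Lemma 9, so
$$
\sum_{k=0}^N|f_{k,N-k}/f-1|=O(1).
$$
The factors $(\Lambda_a/\Lambda_b)^k$ are bounded above and below, uniformly in $N$ and $0\le k\le N$. Normalizing gives the $O(1/N)$ bound, and the limit law follows by Riemann sums. ∎

**Proof of Theorem 3(2).** Let $G_n$ be the signed measure on $\{0,1\}^{\mathbb N}$ that is the product of $\Lambda_b^{-n}\varphi$ on the first $n$ sites with $B_b$ on the others. By (4) and (15),
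$$
\|G_{n+1}-G_n\|\lesssim\Lambda_b^{-n}\sum_{|w|=n}U_{S_1}(w)\le(n+1)^r\Big(\max_{1\le j\le r}\frac{\Lambda(y_j)}{\Lambda_b}\Big)^n .
$$
The hypotheses give $1/b<y_j<b$ for $1\le j\le r$, so the right side decays exponentially. Hence $\|G_N-G_{m-1}\|\le Ce^{-m/C}$ for $N\ge m$.

On the sites $i\ge m$, the marginal of $G_{m-1}$ is a multiple of $B_b$. By (14), the mass of $G_N$ is bounded below for $N\ge N_0$. Dividing by this mass proves the claim, with the cases $N<N_0$ absorbed in the constant. The case $a>b$ follows from (7). ∎

## References

- [B] W. Bryc, *Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble*, 2024.
- [BNW] W. Bryc, J. Najnudel, Y. Wang, *Limit fluctuations of stationary measure of totally asymmetric simple exclusion process with open boundaries on the coexistence line*, arXiv:2407.20835.
- [DEHP] B. Derrida, M. R. Evans, V. Hakim, V. Pasquier, *Exact solution of a 1D asymmetric exclusion model using a matrix formulation*, J. Phys. A 26 (1993).
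- [DLS] B. Derrida, J. L. Lebowitz, E. R. Speer, *Shock profiles for the asymmetric simple exclusion process in one dimension*, arXiv:cond-mat/9708051.
- [ED] C. Enaud, B. Derrida, *Large deviation functional of the weakly asymmetric exclusion process*, J. Stat. Phys. 114 (2004).
- [MS] K. Mallick, S. Sandow, *Finite-dimensional representations of the quadratic algebra: applications to the exclusion process*, J. Phys. A 30 (1997).
- [NS] E. Nestoridi, D. Schmid, *Approximating the stationary distribution of the ASEP with open boundaries*, arXiv:2307.13577.
- [S] G. M. Schütz, *A reverse duality for the ASEP with open boundaries*, arXiv:2211.02844.
- [SY0] D. Schmid, Z. Yang, *The open ASEP with light particles*, arXiv:2409.00849.
- [SY1] D. Schmid, Z. Yang, *Sharp approximations for the stationary measures of the open ASEP I: The shock region*, arXiv:2610.37639.
- [SY2] D. Schmid, Z. Yang, *Sharp approximations for the stationary measures of the open ASEP II: The coexistence line*, arXiv:2610.37636.
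- [SY3] D. Schmid, Z. Yang, *Sharp approximations for the stationary measures of the open ASEP III: The fan region*, arXiv:2610.37620.
- [WWY] Y. Wang, J. Wesołowski, Z. Yang, *Askey–Wilson signed measures and open ASEP in the shock region*, arXiv:2307.06574.
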